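\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hyp}[1]{\textup{\textbf{H}($#1$)}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Pathwise uniqueness and Hamilton-Jacobi equations]
{Pathwise uniqueness and second-order path-dependent Hamilton-Jacobi equations in infinite dimensions}
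\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second-order path-dependent Isaacs equations, possibly degenerate, for stochastic evolution equations in the variational framework. The nonlinear unbounded operator may depend on the controls and on the past of the state. Our main result is that pathwise uniqueness for the state equation with relaxed controls implies comparison, existence, and stability for viscosity solutions. No Lipschitz condition, monotonicity, or structure condition on the Hamiltonian is assumed. Conversely, comparison for the equation of the two-point motion implies pathwise uniqueness. The proof rests on a coupling theorem that associates with a subsolution and a supersolution two trajectories driven by the same control and the same noise. As an application, the corresponding stochastic differential games have a value in feedback strategies under the Isaacs condition. The results cover locally monotone equations as well as quasi-linear equations whose diffusivity and noise coefficient are only $1/2$-H\"older continuous.
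\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a Gelfand triple $V\subseteq H\subseteq V^\ast$ with compact embeddings, and compact metric spaces $P$ and $Q$. This paper is about path-dependent PDEs on $[0,T)\times C([0,T],H)$ of the form
\begin{equation}\label{E:intro}
\begin{split}
\partial_t u+\min_{a\in P}\max_{b\in Q}\Bigl\{&-\langle A(t,x,a,b),\partial_x u\rangle\\
&+\tfrac12\tr\bigl[\sigma\sigma^\ast(t,x,a,b)\,\partial_{xx}u\bigr]+\ell(t,x,a,b)\Bigr\}=0.
\end{split}
\end{equation}
As a function of the current value $x(t)$, the coefficient $A$ is a coercive pseudo-monotone operator from $V$ to $V^\ast$. Equation \eqref{E:intro} is the Isaacs equation of a game with dynamics
\begin{equation}\label{E:state}
dX(t)+A(t,X,a_t,b_t)\,dt=\sigma(t,X,a_t,b_t)\,dW(t).
\end{equation}

A typical instance of \eqref{E:state}, with $k=(a,b)$, is the quasi-linear equation
\begin{equation}\label{E:quasi}
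\begin{split}
dX={}&\bigl[\operatorname{div}\bigl(D(\xi,X,k_t)\nabla X+B(\xi,X,k_t)\bigr)+c(\xi,X,k_t)\bigr]\,dt\\
&+\sum\nolimits_j g_j(\xi,X,k_t)\,dW_j
\end{split}
\end{equation}
on a bounded domain. The players act on the principal part, and $D$, $B$, and $g$ need only be $1/2$-H\"older in $X$. This allows the square-root noise of population models. Solutions of \eqref{E:quasi} are unique because of an estimate in $L^1$. The usual proof of a comparison principle, on the other hand, penalizes a Hilbert distance between two states. It needs a structure condition, such as \cite[(3.14)]{CIL} or \cite[\textbf{H}($F$)(iii)]{BK}, which these coefficients violate.

Our aim is to show that such conditions can be replaced by uniqueness for the state equation, however that uniqueness is proved. Suppose that \eqref{E:state} has pathwise uniqueness for relaxed controls. Then the terminal-value problem for \eqref{E:intro} is well posed (Theorems~\ref{T:comp}, \ref{T:exist}, and~\ref{T:stab}) and, under the Isaacs condition, its solution is the value of the game (Theorem~\ref{T:game}). Moreover, pathwise uniqueness is equivalent to comparison for the equation of the two-point motion (Theorem~\ref{T:converse}).

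\subsection{Related research}
Our starting point is the work of Bayraktar and Keller \cite{BK}. They treat first-order equations with an uncontrolled monotone operator without delay, plus a Hamiltonian that is Lipschitz in the gradient for the norm of $H$. They prove well-posedness for minimax solutions. Bayraktar, Gomoyunov, and Keller \cite{BGK} weakened the structure condition and introduced an equivalent notion of viscosity solution. Earlier first-order theories with unbounded operators are due to Crandall and Lions \cite{CL}, Tataru \cite{Ta}, and Ishii \cite{I92}.

For second-order equations with a linear unbounded operator, see \'Swi\k{e}ch \cite{Sw94} and the monograph \cite{FGS}. Bellman equations for particular nonlinear models are studied by Gozzi, Sritharan, and \'Swi\k{e}ch \cite{GSS} and by Gautam and Mohan \cite{GM}. Second-order path-dependent equations are treated in \cite{EKTZ,RTZ} in finite dimensions. On Hilbert space, with a linear operator and Lipschitz coefficients, they are treated by Cosso et al.\ \cite{CFGRT}, Zhou \cite{Zh}, and Tang and Zhou \cite{TZ1}; see also \cite{TZ2}. The value of stochastic differential games with Lipschitz coefficients in $\R^d$ goes back to Fleming and Souganidis \cite{FS}.

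Several works connect such questions with uniqueness for the dynamics. For deterministic games in $\R^d$, Kryazhimski\u\i\ \cite{Kry} replaced the Lipschitz condition by uniqueness of the motions generated by relaxed controls. Our main hypothesis is the stochastic counterpart of his. Costantini and Kurtz \cite{CK} deduce uniqueness for a martingale problem from comparison for its linear generator. Della Corte, Fuchs, Kraaij, and Nendel \cite{DFKN} prove comparison using couplings of generators that satisfy an estimate on a penalty function. We are not aware of an earlier derivation of comparison for second-order Isaacs equations from pathwise uniqueness alone, even in $\R^d$.

\subsection{Our approach and the main difficulties}
The first difficulty is that pathwise uniqueness provides no estimate that could be used at a maximum point. We therefore use the two viscosity inequalities to construct trajectories. As in the minimax theory of \cite{BK} (see also \cite{Kel}), the result is an inequality along solutions of the state equation. Since the Hamiltonian is not convex, the two trajectories have to be built at the same time. The supersolution chooses the first player's action and the subsolution chooses the reply.

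The second difficulty is that $H$ is not locally compact and $A$ is not weakly continuous. We regularize in finitely many coordinates, one of which is the energy $\abs{x(t)}^2$. The energy is penalized from one side only. This produces an energy inequality, which is what pseudo-monotonicity needs in order to identify the limit of the nonlinear term.

Several known devices enter the proofs. Steering an auxiliary process by means of proximal points is the control with a guide of Krasovski\u\i\ and Subbotin \cite{KS}. Semiconcave regularization together with a small nondegenerate noise is familiar from \cite{Li,Sw96}. Envelopes of unbounded Hamiltonians appear in \cite{I92}, and viscosity inequalities along maximizing sequences in \cite{FK}. Passing to the limit in pairs of approximate solutions is an idea of Gy\"ongy and Krylov \cite{GK96}. For games we adapt the stochastic Perron method of Bayraktar and S\^\i rbu \cite{BS,Si}.

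\subsection{Main result and methodology in a simplified setting}
Let $V=H=\R^d$ and suppose that there is no delay. Our solutions are then the usual viscosity solutions, with the inequalities imposed on $[0,T)\times\R^d$.

\begin{theorem}\label{T:simple}
Let $A$ and $\sigma$ be continuous with $(A,x)\ge -L(1+\abs{x}^2)$ and $\abs{\sigma}\le L(1+\abs{x})$. Let $\ell$ and $h$ be bounded and continuous. Suppose that two solutions of \eqref{E:state} with the same initial condition, relaxed control, and noise always coincide. Then \eqref{E:intro} with $u(T,\cdot)=h$ satisfies the comparison principle for bounded semicontinuous functions and has a unique bounded viscosity solution, which is continuous.
\end{theorem}

Given a subsolution $u^1$ and a supersolution $u^2$, we proceed as follows.

\smallskip
\noindent\fbox{\parbox{0.97\textwidth}{
(i) (Regularization). Replace $-u^1$ and $u^2$ by semiconcave functions of finitely many variables.

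(ii) (Selection). At almost every point, find one control that is suitable for both functions.

(iii) (Guide). Run a nondegenerate diffusion with the selected coefficients. Along it, the sum of the two functions is a supermartingale, up to running costs and a small error.

(iv) (Coupling). In the limit, obtain two solutions of \eqref{E:state} with a common control and a common noise.

(v) (Comparison and existence). The two solutions coincide, so $u^1\le u^2$. Perron's method gives existence.}}
\smallskip

We assume throughout that the costs are bounded, that $\sigma$ is continuous on $H$, and that the data are continuous in time and in the $L^2$-norm of the history. Thus gradient noise is not covered. Neither are the concentrated delays and time-measurable operators that \cite{BK} allows in the first-order case.

\subsection{Organization of the rest of the paper}
Sections~2 and~3 contain the setting and the notion of solution. The coupling theorem and the comparison principle are proved in Section~4. Existence and stability follow in Sections~5 and~6. Section~7 deals with games, and Section~8 with optimal control and the necessity of pathwise uniqueness. Appendix~A contains two lemmas on evolution equations. In Appendix~B we verify our hypotheses for locally monotone equations and for \eqref{E:quasi}.

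\section{Setting and preliminary results}
The space $V$ is a separable reflexive Banach space, densely and compactly embedded in the Hilbert space $H$. We write $\norm{\cdot}$ and $\norm{\cdot}_\ast$ for the norms of $V$ and $V^\ast$, and $\langle\cdot,\cdot\rangle$ for their duality. All Hilbert norms and inner products are written $\abs{\cdot}$ and $(\cdot,\cdot)$. Fix $p>1$, $q=p/(p-1)$, and a separable Hilbert space $U$. Let $L_2(U,H)$ be the space of Hilbert-Schmidt operators. Put $K:=P\times Q$ and $Z:=L^2(0,T;H)$.

Fix an orthonormal basis $(e_j)$ of $H$ whose span is a dense subspace of $V$, and an orthonormal basis $(\zeta_j)$ of $Z$ consisting of continuous functions.

\subsection{Path space and related topologies}
Let $\cS$ be $[0,T]\times C([0,T],H)$, where $(t,x)$ and $(t,y)$ are identified if $x=y$ on $[0,t]$. Functions on $\cS$ are thus non-anticipating. A point $(t,x)$ has the \emph{time} $t$, the \emph{history} $x^t:=x\mathbf 1_{[0,t]}\in Z$, and the \emph{current value} $x(t)$. We use the metric
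\[
\mathbf d((t,x),(s,y)):=\abs{t-s}+\abs{x^t-y^s}+\abs{x(t)-y(s)}.
\]
A point is \emph{regular} if its current value lies in $V$. The set of regular points is denoted by $\cS_V$.

Define the \emph{coordinates}
\[
f_0(t,x):=t,\qquad f_1(t,x):=\abs{x(t)}^2,\qquad f_2(t,x):=\abs{x^t}^2,
\]
and let $f_3,f_4,\dots$ enumerate the functions $(x(t),e_j)$ and $(x^t,\zeta_j)$. They embed $\cS$ into a countable product of real lines. Let $\hS$ be the closure of $\cS$ in this product. We keep the notation $f_j$ on $\hS$ and put $F_n:=(f_0,\dots,f_n)$.

\begin{remark}\label{R:top}
(i) By Bessel's inequality, the subsets $\{f_1+f_2\le R\}$ of $\hS$ are compact.

(ii) Weak convergence together with convergence of norms implies strong convergence. Hence $\hS$ induces on $\cS$ the topology of $\mathbf d$.

(iii) If $z\in Z$ vanishes on $(t,T]$ and $v\in H$, then there are points of $\cS$ with time $t$, current value $v$, and history arbitrarily close to $z$. In particular, $\cS_V$ is dense in $\hS$.
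\end{remark}

For a function $u$ on $\cS$ or on $\cS_V$, we write $u^\ast$ and $u_\ast$ for its upper and lower semicontinuous envelopes on $\hS$.

\subsection{The operator $A$ and stochastic evolution equations}
The following hypotheses are always in force.

\Hyp{A}: The map $A:[0,T]\times Z\times V\times K\to V^\ast$ has the following properties.

(i) Pseudo-monotonicity: Let $(t_n,z_n,k_n)\to(t,z,k)$, let $v_n\rightharpoonup v$ in $V$, and put $A_n:=A(t_n,z_n,v_n,k_n)$. If $\varlimsup_n\langle A_n,v_n-v\rangle\le0$, then $\langle A_n,v_n-v\rangle\to0$ and $A_n\rightharpoonup A(t,z,v,k)$.

(ii) Coercivity: There are $c_0,L>0$ with
\[
\langle A(t,z,v,k),v\rangle\ge c_0\norm{v}^p-L(1+\abs{z}^2+\abs{v}^2).
\]

(iii) Boundedness: For every $R$ there is a $C_R$ such that $\norm{A(t,z,v,k)}_\ast\le C_R(1+\norm{v}^{p-1})$ whenever $\abs z+\abs v\le R$.

\Hyp{\sigma}: The map $\sigma:[0,T]\times Z\times H\times K\to L_2(U,H)$ is continuous and $\abs{\sigma(t,z,v,k)}\le L(1+\abs z+\abs v)$.

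By (i) and (iii), $A$ is continuous from the strong to the weak topology, and hence Borel. For $\omega=(t,x)$ we abbreviate $A(t,x^t,x(t),k)$ to $A(t,x,k)$ or $A(\omega,k)$, and similarly for the other data. Relaxed controls are understood as in \cite{ENJ}.

\begin{definition}
A \emph{relaxed solution} from $(t_0,x_0)\in\cS$ is a pair $(X,m)$ on a filtered probability space with the following properties. The process $m$ is progressively measurable with values in the probability measures on $K$. The process $X$ is adapted, has paths in $C([0,T],H)\cap L^p(t_0,T;V)$, and equals $x_0$ on $[0,t_0]$. Finally,
\[
M(t):=X(t)-x_0(t_0)+\int_{t_0}^t\!\int_K A(s,X,k)\,m_s(dk)\,ds,\qquad t\in[t_0,T],
\]
is a continuous $H$-valued local martingale such that, for $e,e'\in H$, the covariation of $(M,e)$ and $(M,e')$ is
\[
\int_{t_0}^t\!\int_K(\sigma^\ast(s,X,k)e,\sigma^\ast(s,X,k)e')\,m_s(dk)\,ds.
\]
\end{definition}

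The \emph{two-point system} is the system on $V^2\subseteq H^2\subseteq (V^\ast)^2$ with coefficients
\[
\bigl(A(t,x^1,k),A(t,x^2,k)\bigr)\quad\text{and}\quad\bigl(\sigma(t,x^1,k),\sigma(t,x^2,k)\bigr)\in L_2(U,H^2).
\]
It satisfies \Hyp{A} and \Hyp{\sigma}. For \Hyp{A}(i), note that this condition forces $\varliminf_n\langle A_n,v_n-v\rangle\ge0$ in each component. A relaxed solution $(X^1,X^2,m)$ of the two-point system is called a \emph{coupled pair}. If $m_t=\delta_{k_t}$, it amounts to two solutions of \eqref{E:state} with the same control and the same Wiener process.

The next hypothesis is assumed only where we say so.

\Hyp{\mathrm{PU}}: (Pathwise uniqueness.) Every coupled pair that starts from a point of the form $(t_0,x_0,x_0)$ satisfies $X^1=X^2$ a.s.

We shall use the following result of Gy\"ongy and Krylov \cite{GK82}.

\begin{proposition}[Energy identity]\label{P:Ito}
Let $X$ and $\chi$ be progressively measurable, with paths in $L^p(t_0,T;V)$ and $L^q(t_0,T;V^\ast)$. Let $M$ be a continuous $H$-valued local martingale starting at $0$, with scalar quadratic variation $[M]$. Suppose that $X(t)=v_0-\int_{t_0}^t\chi\,ds+M(t)$ with $v_0\in H$. Then, a.s., $X$ is continuous in $H$ and
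\[
\abs{X(t)}^2=\abs{v_0}^2-2\int_{t_0}^t\langle\chi,X\rangle\,ds+2\int_{t_0}^t(X,dM)+[M]_t.
\]
\end{proposition}

\subsection{Test functions and path derivatives}
A \emph{test function} is a function $\varphi=\Phi(F_n)$ on $\hS$, given together with $n\ge2$ and $\Phi\in C^2(\R^{n+1})$. We write $\partial_1\varphi$ for the derivative of $\Phi$ in the energy variable $f_1$, evaluated at $F_n$.

The path derivatives $\partial_t\varphi$, $\partial_x\varphi$, $\partial_{xx}\varphi$ on $\cS$ are obtained by the chain rule. Here $\partial_x$ differentiates with respect to the current value, $\partial_t$ annihilates functions of the current value, and
\[
\partial_tf_0=1,\qquad\partial_tf_2=\abs{x(t)}^2,\qquad\partial_t(x^t,\zeta_j)=(x(t),\zeta_j(t)).
\]
At regular points $\partial_x\varphi\in V$, so we can define
\[
\cL^k\varphi:=\partial_t\varphi-\langle A(\cdot,k),\partial_x\varphi\rangle+\tfrac12\tr[\sigma\sigma^\ast(\cdot,k)\,\partial_{xx}\varphi]\quad\text{on }\cS_V.
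\]
By Proposition~\ref{P:Ito} and It\^o's formula in $\R^{n+1}$, the process
\begin{equation}\label{E:Ito}
\varphi(t,X)-\int_{t_0}^t\!\int_K\cL^k\varphi(s,X)\,m_s(dk)\,ds
\end{equation}
is a local martingale for every relaxed solution.

Put $\mu_j(\omega,k):=\cL^kf_j(\omega)$ and $\Sigma_j(\omega,k):=\sigma^\ast(\omega,k)\partial_xf_j(\omega)$. For $\xi\in\R^{n+1}$ and a symmetric $n\times n$ matrix $\Gamma$, let
\[
\Lambda(\omega,k;\xi,\Gamma):=\sum_{j=0}^n\xi_j\mu_j(\omega,k)+\frac12\sum_{j,l=1}^n\Gamma_{jl}\,(\Sigma_j(\omega,k),\Sigma_l(\omega,k)).
\]
Then $\cL^k\varphi(\omega)=\Lambda(\omega,k;\xi,\Gamma)$, where $\xi$ is the gradient of $\Phi$ at $F_n(\omega)$ and $\Gamma$ is its \emph{spatial Hessian} there, i.e., the Hessian in the variables $1,\dots,n$. We have $\mu_1=-2\langle A,x(t)\rangle+\abs\sigma^2$. Hence, at regular points with $f_1+f_2\le R$ and for $j\le n$,
\begin{equation}\label{E:bounds}
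\begin{gathered}
-C(1+\norm{x(t)}^p)\le\mu_1\le C-2c_0\norm{x(t)}^p,\\
\abs{\mu_j}\le C(1+\norm{x(t)}^{p-1})\quad(j\ne1),\qquad\abs{\Sigma_j}\le C,
\end{gathered}
\end{equation}
where $C$ depends on $R$ and $n$.

\section{Path-dependent Hamilton-Jacobi equations}
The costs are subject to the following standing hypothesis.

\Hyp{\ell,h}: The functions $\ell:[0,T]\times Z\times H\times K\to\R$ and $h:Z\times H\to\R$ are continuous and bounded in absolute value by some $N_0>0$.

We write $h(x):=h(x^T,x(T))$ and
\[
\cG\varphi:=\min_{a\in P}\max_{b\in Q}\bigl[\cL^{(a,b)}\varphi+\ell(\cdot,a,b)\bigr].
\]
Our terminal-value problem is
\begin{equation}\label{TVP}\tag{TVP}
\cG u=0\quad\text{for }t<T,\qquad u(T,\cdot)=h.
\end{equation}

\subsection{Viscosity solutions}
\begin{definition}
(i) A bounded upper semicontinuous $u:\hS\to\R$ is a \emph{subsolution} of \eqref{TVP} if $u(T,x)\le h(x)$ for all $x\in C([0,T],H)$ and
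\[
(\cG\varphi)^\ast(\omega)\ge0
\]
whenever $\varphi$ is a test function, $u-\varphi$ has a local maximum at $\omega$, $f_0(\omega)<T$, and $\partial_1\varphi(\omega)>0$.

(ii) A bounded lower semicontinuous $u:\hS\to\R$ is a \emph{supersolution} of \eqref{TVP} if $u(T,x)\ge h(x)$ for all $x\in C([0,T],H)$ and
\[
(\cG\varphi)_\ast(\omega)\le0
\]
whenever $\varphi$ is a test function, $u-\varphi$ has a local minimum at $\omega$, $f_0(\omega)<T$, and $\partial_1\varphi(\omega)<0$.

(iii) A bounded $u:\cS\to\R$ is a \emph{viscosity solution} of \eqref{TVP} if $u^\ast$ is a subsolution and $u_\ast$ is a supersolution.

(iv) A \emph{weak subsolution} is a function that, for each $a\in P$, is a subsolution of the problem in which $P$ is replaced by $\{a\}$.
\end{definition}

Every subsolution is a weak subsolution.

\begin{remark}
If the data do not depend on the history, one may work on $[0,T]\times H$ and omit the coordinates that involve $x^t$. Nothing else changes in Sections~3--5. If also $V=H=\R^d$, then $\hS=[0,T]\times\R^d$ and $\cG\varphi$ is continuous. The sign of $\partial_1\varphi$ is then no restriction, because $f_1=\sum_j(x,e_j)^2$. So the definition becomes the classical one, and Theorem~\ref{T:simple} is this case of Theorems~\ref{T:comp} and~\ref{T:exist}.
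\end{remark}

\subsection{Basic properties}
The next two lemmas have mirror images for supersolutions, which we use without further comment.

\begin{lemma}[Localization]\label{L:loc}
Let $\varphi$ be a test function with $\partial_1\varphi(\bar\omega)>0$ and $(\cG\varphi)^\ast(\bar\omega)<0$. Let $\mathcal N$ be a neighborhood of $\bar\omega$. Then there are $n\ge2$ and $\rho,\delta>0$ such that the compact set $B:=\{\abs{F_n-F_n(\bar\omega)}\le\rho\}$ lies in $\mathcal N$ and $\tilde\varphi:=\varphi+\abs{F_n-F_n(\bar\omega)}^4$ satisfies
\[
\partial_1\tilde\varphi>0\ \text{ on }B,\qquad\cG\tilde\varphi(t,x)\le-\delta(1+\norm{x(t)}^p)\ \text{ on }B\cap\cS_V.
\]
\end{lemma}

\begin{proof}
Sets of the form $B$ are a neighborhood basis at $\bar\omega$. Choose one inside $\mathcal N$ on which $\partial_1\varphi\ge\gamma$ and $\cG\varphi\le-\gamma$ for some $\gamma>0$. By \eqref{E:bounds}, also $\cG\varphi\le C-c_0\gamma\norm{x(t)}^p$ there. A convex combination of the two bounds gives $\cG\varphi\le-2\delta(1+\norm{x(t)}^p)$ for some $\delta>0$. Now keep $n$ fixed and decrease $\rho$. By \eqref{E:bounds}, the quartic term changes $\cG\varphi$ by at most $C\rho^2(1+\norm{x(t)}^p)$. It changes $\partial_1\varphi$ by at most $4\rho^3$.
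\end{proof}

\begin{lemma}[Consistency]\label{L:class}
Let $\bar\omega\in\hS$ with $\bar t:=f_0(\bar\omega)<T$.

\textup{(i)} If a test function $\chi$ has a local minimum at $\bar\omega$ and $\partial_1\chi(\bar\omega)>0$, then $(\min_k\cL^k\chi)^\ast(\bar\omega)\ge0$.

\textup{(ii)} Let $\psi$ and $\varphi$ be test functions with $\partial_1\psi(\bar\omega)\le0<\partial_1\varphi(\bar\omega)$. Suppose that $\cG\psi\ge0$ at the regular points near $\bar\omega$ and that $\psi-\varphi$ has a local maximum at $\bar\omega$. Then $(\cG\varphi)^\ast(\bar\omega)\ge0$.
\end{lemma}

\begin{proof}
(i) Take points of $\cS$ converging to $\bar\omega$, with times $t_l$, histories $z_l$, and current values $v_l$. Then $v_l\rightharpoonup v$ in $H$ for some $v$ with $\abs v^2\le f_1(\bar\omega)$. By Remark~\ref{R:top}(iii), we may replace $v_l$ by $v+\lambda(v_l-v)$, $\lambda\in[0,1]$. In the limit this changes only the coordinate $f_1$, which becomes $\abs v^2+\lambda^2(f_1(\bar\omega)-\abs v^2)$. Since $\partial_1\chi(\bar\omega)>0$, minimality gives $f_1(\bar\omega)=\abs v^2$.

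For small $r\ge0$ and $w\in H$, the triples $(t_l+r,\,z_l+v\mathbf 1_{(t_l,t_l+r]},\,w)$ define in the limit a point $\omega(r,w)\in\hS$. The function $g(r,w):=\chi(\omega(r,w))$ has a local minimum at $(0,v)$. At this point, $\partial_rg\ge0$, $D_wg=0$, and $D_w^2g\ge0$. Now $D_wg$ is the sum of $2\partial_1\chi(\bar\omega)v$ and a finite linear combination of the $e_j$. Hence $v\in V$.

Choose regular points $\omega_l\to\bar\omega$ with current value $v$. Then $\partial_t\chi(\omega_l)\to\partial_rg(0,v)$, $\partial_x\chi(\omega_l)\to0$ in $V$, and $\partial_{xx}\chi(\omega_l)\to D^2_wg(0,v)$ in operator norm. Since $A(\omega_l,k)$ and $\sigma(\omega_l,k)$ are bounded, the claim follows.

(ii) Apply (i) to $\chi=\varphi-\psi$ and use $\cG\varphi\ge\cG\psi+\min_k\cL^k\chi$.
\end{proof}

Put $\beta(t):=N_0(1+T-t)$. By Lemma~\ref{L:class}, $-\beta$ is a subsolution and $\beta$ is a supersolution.

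\begin{lemma}[Barriers]\label{L:barrier}
Let $x_0\in C([0,T],H)$ and $\delta>0$. There is a test function $\chi\ge0$ with $\partial_1\chi>0$ such that
\[
\chi(T,x_0)\le2\delta,\qquad\abs{h(x)-h(x_0)}\le\chi(T,x)\quad\text{for all }x,
\]
the set $\{\chi\le3\beta(0)\}$ is compact, and $\cL^k\chi\le-N_0$ at its regular points for all $k$. Moreover,
\[
g^-:=\max\{h(x_0)-\chi,-\beta\}\quad\text{and}\quad g^+:=\min\{h(x_0)+\chi,\beta\}
\]
are a subsolution and a supersolution.
\end{lemma}

\begin{proof}
Choose $r>0$ with $\abs{h-h(x_0)}\le\delta/2$ on the closed ball of radius $2r$ around $(x_0^T,x_0(T))$ in $Z\times H$. Put $M:=2N_0/r^2$. Choose finite linear combinations $\zeta$ of the $\zeta_j$ and $e$ of the $e_j$ with $\abs{\zeta-x_0^T}^2+\abs{e-x_0(T)}^2\le\min\{r^2,\delta/M\}$. Let
\[
\chi(t,x):=\delta+M\bigl(\abs{x(t)-e}^2+\abs{x^t-\zeta}^2\bigr)+C(T-t).
\]
The inequalities at time $T$ follow from these choices. On $\{\chi\le3\beta(0)\}$, the function $f_1+f_2$ is bounded independently of $C\ge0$. By \eqref{E:bounds}, we have $\cL^k\chi\le-N_0-Mc_0\norm{x(t)}^p-1$ there if $C$ is large. Finally, $g^\pm=h(x_0)\pm\chi$ only where $\chi\le2\beta(0)$, so Lemma~\ref{L:class} gives the last assertion.
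\end{proof}

\section{Comparison}
The following theorem takes the place of the doubling theorem of \cite{BK}. It does not require \Hyp{\mathrm{PU}}.

\begin{theorem}[Coupling theorem]\label{T:couple}
Let $u^1$ be a weak subsolution for the costs $(\ell^1,h^1)$, and let $u^2$ be a supersolution for the costs $(\ell^2,h^2)$. Let $t_0<T$ and $x_0^1,x_0^2\in C([0,T],H)$. Then there is a coupled pair $(X^1,X^2,m)$ from $(t_0,x_0^1,x_0^2)$ such that
\begin{equation}\label{E:couple}
\begin{split}
u^1(t_0,x_0^1)-u^2(t_0,x_0^2)\le\E\Bigl[&h^1(X^1)-h^2(X^2)\\
&+\int_{t_0}^T\!\int_K\bigl(\ell^1(t,X^1,k)-\ell^2(t,X^2,k)\bigr)\,m_t(dk)\,dt\Bigr].
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Put $w^1:=-u^1$ and $w^2:=u^2$. In Steps~1--3, $n$ is large and fixed, and
\[
F:=F_n,\qquad\eps_n:=2n^{-1/4},\qquad T_n:=T-\eps_n,\qquad\kappa:=n^{-6}.
\]

\textit{Step 1: Regularization.} For $\eta=(\eta_0,\dots,\eta_n)$, let
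\[
\pi(\eta):=\frac1n\log\bigl(1+e^{n^2\eta_1}\bigr)+n\sum_{j\ne1}\eta_j^2.
\]
The first term has a strictly positive derivative and dominates $n\max\{\eta_1,0\}$. Also $\pi(0)\le1/n$ and $0\le D^2\pi\le n^3I$. For $t\in\R$ and $y\in\R^n$, define
\[
U^i(t,y):=\min_{\omega\in\hS}\bigl[w^i(\omega)+\pi(F(\omega)-(t,y))\bigr].
\]
The minimum is attained by Remark~\ref{R:top}(i). The functions $U^i$ are semiconcave with constant $n^3$, and they are bounded below uniformly in $n$. Put
\begin{align*}
\Psi(t,y^1,y^2)&:=U^1(t,y^1)+U^2(t,y^2),\\
O&:=\{(t,y^1,y^2):\ t_0\le t<T_n,\ \Psi<\sqrt n,\ y^i_1+y^i_2<n\text{ for }i=1,2\}.
\end{align*}
At a point of $\overline O$, every minimizer $\omega^i$ for $U^i(t,y^i)$ satisfies
\begin{equation}\label{E:near}
\pi(F(\omega^i)-(t,y^i))<2\sqrt n.
\end{equation}
With $y_0^i:=t$, inequality \eqref{E:near} implies
\begin{equation}\label{E:close}
\abs{f_j(\omega^i)-y^i_j}<\eps_n\quad(j\ne1),\qquad f_1(\omega^i)<y_1^i+\eps_n.
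\end{equation}
In particular, $f_0(\omega^i)<T$ and $(f_1+f_2)(\omega^i)\le n+4$. It also follows that $O$ is bounded.

By Alexandrov's theorem and Fubini's theorem, $O$ has a Borel subset $O'$ of full measure on which both $U^i$ have a second-order Taylor expansion at $(t,y^i)$. Denote the gradients by $\xi^i$ and the spatial Hessians by $\Gamma^i$.

\textit{Step 2: Selection.} We claim that there is a number $R_n$ with the following property. For each point of $O$ there is a triple $(\omega^1,\omega^2,k)\in\cS_V^2\times K$ that satisfies \eqref{E:near}, whose current values have $V$-norm at most $R_n$, and which, if the point lies in $O'$, satisfies
\begin{equation}\label{E:select}
\sum_{i=1}^2\Bigl[\Lambda(\omega^i,k;\xi^i,\Gamma^i)+\frac\kappa2\tr\Gamma^i\Bigr]+\ell^2(\omega^2,k)-\ell^1(\omega^1,k)<\frac1n.
\end{equation}

Fix a point of $O$ and minimizers $\bar\omega^i$. Put $\xi^i:=-D\pi(F(\bar\omega^i)-(t,y^i))$, which agrees with the previous notation on $O'$. Since $O$ is bounded, there is a constant $C_n$ such that
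\begin{equation}\label{E:xi}
\abs{\xi^i}\le C_n,\qquad\xi^i_1\le-1/C_n.
\end{equation}

Consider any test functions $\varphi^i=\Phi^i(F)$ such that $w^i-\varphi^i$ has a local minimum at $\bar\omega^i$ and $\Phi^i$ has gradient $\xi^i$ at $F(\bar\omega^i)$. Let $\tilde\Gamma^i$ be the spatial Hessian there. Suppose that regular points $\omega$ tend to $\bar\omega^i$ and that $\min_k\cL^k\varphi^i(\omega)\le\sup\abs{\ell^i}+1$. By \eqref{E:bounds} and \eqref{E:xi}, their current values are eventually bounded in $V$, by a constant that depends only on $n$ and on a bound for $\abs{\tilde\Gamma^i}$. Consequently, $\cL^k\varphi^i(\omega)-\Lambda(\omega,k;\xi^i,\tilde\Gamma^i)\to0$ uniformly in $k$.

Let $\gamma\in(0,1)$. Since $u^2$ is a supersolution, there are a regular point $\omega^2$, as close to $\bar\omega^2$ as we wish, and an $a\in P$ with
\[
\Lambda(\omega^2,(a,b);\xi^2,\tilde\Gamma^2)+\ell^2(\omega^2,a,b)<\gamma\quad\text{for all }b\in Q.
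\]
For this $a$, test $u^1$ with $-\varphi^1$. We obtain a regular point $\omega^1$, as close to $\bar\omega^1$ as we wish, and a $b\in Q$ with
\[
\Lambda(\omega^1,(a,b);\xi^1,\tilde\Gamma^1)-\ell^1(\omega^1,a,b)<\gamma.
\]
With $k=(a,b)$, we thus have a triple that satisfies \eqref{E:near}, the above bound in $V$, and
\begin{equation}\label{E:sum}
\sum_{i=1}^2\Lambda(\omega^i,k;\xi^i,\tilde\Gamma^i)+\ell^2(\omega^2,k)-\ell^1(\omega^1,k)<2\gamma.
\end{equation}

We use this construction twice. First take $\Phi^i=-\pi(\cdot-(t,y^i))$. This gives, at every point of $O$, a \emph{default triple} whose bound in $V$ depends only on $n$. On $O'$ we have $\Gamma^i\le n^3I$. So, for the default triple, $\Lambda(\omega^i,k;\xi^i,\Gamma^i)$ is bounded above by a constant depending only on $n$. Hence there is an $M_n$ such that the default triple satisfies \eqref{E:select} whenever $\Gamma^1$ or $\Gamma^2$ has an eigenvalue below $-M_n$.

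At the remaining points of $O'$ we have $-M_nI\le\Gamma^i\le n^3I$. The definition of $U^i$ gives
\[
w^i(\omega)-w^i(\bar\omega^i)\ge U^i\bigl((t,y^i)+F(\omega)-F(\bar\omega^i)\bigr)-U^i(t,y^i),\qquad\omega\in\hS.
\]
We may therefore take for $\varphi^i$ the second-order Taylor polynomial of the right-hand side, minus $\frac\gamma2\abs{F-F(\bar\omega^i)}^2$. Then $\tilde\Gamma^i=\Gamma^i-\gamma I$, so the bound in $V$ again depends only on $n$. Since $\frac\kappa2(\tr\Gamma^1+\tr\Gamma^2)\le n^{-2}$, inequality \eqref{E:sum} implies \eqref{E:select} for small $\gamma$. The claim is proved.

A triple enters \eqref{E:near} and \eqref{E:select} only through finitely many real numbers, and both inequalities are strict. Hence a countable list of triples with the bound $R_n$ serves all points of $O$. At each point we choose the first suitable triple in the list. This selection is Borel.

\textit{Step 3: The guide.} On $O$, consider the drift $(\mu_j(\omega^i,k))$, where $i=1,2$ and $1\le j\le n$. As covariance matrix take
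\[
\bigl(\Sigma_j(\omega^i,k),\Sigma_{j'}(\omega^{i'},k)\bigr)+\kappa\,\delta_{ii'}\delta_{jj'}.
\]
Outside $O$, take drift zero and covariance $I$. These coefficients are bounded, Borel, and uniformly nondegenerate. By Krylov's results \cite[Sections~2.3 and~2.6]{Kr80}, a stochastic differential equation with such coefficients has a weak solution from every starting point, and its graph spends zero time in each Lebesgue null set. Let $Y=(Y^1,Y^2)$ be a weak solution with $Y^i_j(t_0)=f_j(t_0,x_0^i)$, and let $\tau_n\le T_n$ be its exit time from $O$.

For $t<\tau_n$, let $(\omega^1_n(t),\omega^2_n(t),k_n(t))$ be the triple selected at $(t,Y(t))$. Put
\[
J_n:=\Psi(\tau_n,Y(\tau_n))+\int_{t_0}^{\tau_n}\bigl(\ell^2(\omega_n^2,k_n)-\ell^1(\omega_n^1,k_n)\bigr)\,dt.
\]
Apply It\^o's formula to standard mollifications of $\Psi$. On $O$, their gradients are uniformly bounded and their spatial Hessians are at most $n^3I$. On $O'$, their first and second derivatives converge to those of $\Psi$, whose spatial Hessian is block diagonal with blocks $\Gamma^1,\Gamma^2$. Thus Fatou's lemma and \eqref{E:select} give
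\begin{equation}\label{E:J}
\E J_n\le\Psi(t_0,Y(t_0))+\frac Tn\le w^1(t_0,x_0^1)+w^2(t_0,x_0^2)+\frac{2+T}n.
\end{equation}

Let $s^i_n(t)$, $z^i_n(t)$, and $v^i_n(t)$ be the time, history, and current value of $\omega^i_n(t)$. By \eqref{E:close},
\[
G^i:=5+Y^i_1+Y^i_2\ge1+\abs{v^i_n}^2+\abs{z^i_n}^2\quad\text{on }[t_0,\tau_n).
\]
By \Hyp{A}(ii) and \Hyp{\sigma}, the drift of $G^i$ is at most $CG^i-2c_0\norm{v^i_n}^p$, with $C$ independent of $n$. So the process
\[
e^{-Ct}G^i(t)+2c_0\int_{t_0}^te^{-Cs}\norm{v^i_n}^p\,ds,
\]
stopped at $\tau_n$, is a nonnegative supermartingale. It follows that the random variables
\[
\Xi_n:=\sum_{i=1}^2\Bigl(\sup_{t\le\tau_n}G^i(t)+\int_{t_0}^{\tau_n}\norm{v^i_n}^p\,dt\Bigr)
\]
are bounded in probability. If $\tau_n<T_n$, then $\Xi_n\ge n$ or $\Psi(\tau_n,Y(\tau_n))\ge\sqrt n$. Since the $J_n$ are uniformly bounded below, \eqref{E:J} shows that
\begin{equation}\label{E:exit}
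\mathbb P(\tau_n=T_n)\to1.
\end{equation}

\textit{Step 4: Tightness.} Stop $Y$ at $\tau_n$. For $t\ge\tau_n$, put $(s_n^i,z_n^i,v_n^i)(t):=(t,0,0)$ and let $k_n(t)$ be a fixed element of $K$. Let $N^i_j$ be the martingale part of $Y^i_j$. Let $\Theta_n$ consist of $\Xi_n$, $J_n$, and the following countable family of continuous adapted processes:
\begin{itemize}
\item the $Y^i_j$ with $j\ge2$;
\item the $N^i_j$ with $j\ge1$, and all their covariations;
\item the integrals $\int_{t_0}^\cdot g(k_n)\,dt$, for $g$ in a countable dense subset of $C(K)$.
\end{itemize}
Entries with $j>n$ are set to zero. On $\{\Xi_n\le R\}$, the drift of each $Y^i_j$, $j\ge2$, is bounded in $L^q$ and each covariation is Lipschitz, uniformly in $n$. Hence the laws of $\Theta_n$ are tight. We pass to a subsequence that converges to a law $\mathbb P_\infty$. From now on, $Y$, $N$, and $J$ denote the coordinates under $\mathbb P_\infty$, and the approximating processes carry the index $n$.

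Give the limit space the usual augmentation of the filtration generated by the limit processes. The continuous local martingale property is preserved under joint convergence in law with adapted processes \cite[Section~IX.1]{JS}. Apply this to the $N^i_{n,j}$ and to their compensated products. We see that the $N^i_j$ are continuous local martingales whose covariations are the corresponding limit coordinates. For $f_2$ and for the coordinates $(x^t,\zeta_j)$, these martingales vanish because $\kappa\to0$. The last group of processes determines a progressively measurable relaxed control $m$.

\textit{Step 5: Identification of the limit.} Fix a point $\theta$ in the support of $\mathbb P_\infty$. By the portmanteau theorem and \eqref{E:exit}, we can choose for each large $n$ a sample point, outside any given null set, such that $\tau_n=T_n$ and $\Theta_n\to\theta$. We first argue deterministically along these samples, and omit the index $i$.

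The functions $v_n$ are bounded in $L^\infty(t_0,T;H)\cap L^p(t_0,T;V)$, and the $z_n$ are bounded. For a basis vector $e$, let $Y_e$ and $N_e$ be the entries that belong to the coordinate $(x(t),e)$. By \eqref{E:close},
\[
v_n(t)\rightharpoonup X(t):=\sum\nolimits_eY_e(t)\,e\quad\text{in }H,\qquad t_0\le t<T.
\]
The same formula defines $X(T)$, and $X$ is bounded and weakly continuous. Extend it by $x_0$ on $[0,t_0]$. Then $v_n\rightharpoonup X$ in $L^p(t_0,T;V)$.

Let $\Pi_l$ be the orthogonal projection onto the span of $e_1,\dots,e_l$. Since $V$ is compactly embedded, $\abs{v-\Pi_lv}\le\gamma_l\norm v$ with $\gamma_l\to0$. Hence $v_n\to X$ in $L^p(t_0,T;H)$. After passing to a subsequence, $v_n(t)\to X(t)$ in $H$ for a.e.~$t$, boundedly. The equations for the history coordinates now show that their limits are $\abs{X^t}^2$ and $(X^t,\zeta_j)$. By \eqref{E:close}, we obtain $z_n(t)\to X^t$ in $Z$ and $s_n(t)\to t$ for $t<T$.

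The measures $\delta_{k_n(t)}(dk)\,dt$ converge to $m_t(dk)\,dt$ against every integrand in $L^1(t_0,T;C(K))$. Let $g$ be continuous on $[0,T]\times Z^2\times H^2\times K$ and bounded on bounded sets. Since $K$ is compact, it follows that
\begin{equation}\label{E:young}
\int_{t_0}^tg(s,z_n,v_n,k_n)\,ds\to\int_{t_0}^t\!\int_Kg(s,X^s,X(s),k)\,m_s(dk)\,ds,
\end{equation}
where $z_n$, $v_n$, and $X$ stand for the pairs. The same holds when $g$ has two time arguments, evaluated at $s_n^1$ and $s_n^2$. Thus the covariation of $N^i_j$ and $N^{i'}_{j'}$ equals
\begin{equation}\label{E:cov}
\int_{t_0}^t\!\int_K\bigl(\Sigma_j(s,X^i,k),\Sigma_{j'}(s,X^{i'},k)\bigr)\,m_s(dk)\,ds.
\end{equation}

The functions $A_n:=A(s_n,z_n,v_n,k_n)$ are bounded in $L^q(t_0,T;V^\ast)$. They converge weakly to the element $\chi$ that is determined by $\theta$ through
\begin{equation}\label{E:chi}
(X(t),e)=(x_0(t_0),e)-\int_{t_0}^t\langle\chi,e\rangle\,ds+N_e(t).
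\end{equation}
Put $S:=\int_{t_0}^T\int_K\abs{\sigma(t,X,k)}^2m_t(dk)\,dt$. The equation for the energy coordinate gives
\begin{equation}\label{E:energy}
Y_{n,1}(T_n)=\abs{x_0(t_0)}^2-2\int_{t_0}^T\langle A_n,v_n\rangle\,dt+S+N_1(T)+o(1).
\end{equation}
Let $\bar\omega_n$ be a minimizer for $U(T_n,Y_n(T_n))$. By \eqref{E:close}, $f_j(\bar\omega_n)\to f_j(T,X)$ for $j\ne1$. Bessel's inequality and \eqref{E:close} yield
\begin{equation}\label{E:liminf}
\abs{X(T)}^2\le\varliminf_nf_1(\bar\omega_n),\qquad f_1(\bar\omega_n)\le Y_{n,1}(T_n)+\eps_n.
\end{equation}

\textit{Step 6: Conclusion.} We return to $\mathbb P_\infty$. The process $X$ is adapted, and \eqref{E:chi} provides a progressively measurable version of $\chi$. By \eqref{E:cov}, $M:=\sum_eN_e\,e$ is a continuous $H$-valued local martingale with $[M]_T=S$. Since $\Sigma_1=2\sigma^\ast X$, formula \eqref{E:cov} also shows that $N_1-2\int(X,dM)$ has zero quadratic variation. By Proposition~\ref{P:Ito}, for $\mathbb P_\infty$-a.e.~$\theta$ the path $X$ is continuous in $H$ and
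\begin{equation}\label{E:equal}
\abs{X(T)}^2=\abs{x_0(t_0)}^2-2\int_{t_0}^T\langle\chi,X\rangle\,dt+S+N_1(T).
\end{equation}

Fix such a $\theta$ in the support, and take the samples from Step~5. By \eqref{E:energy}--\eqref{E:equal},
\[
\varlimsup_n\int_{t_0}^T\langle A_n,v_n\rangle\,dt\le\int_{t_0}^T\langle\chi,X\rangle\,dt.
\]
Lemma~\ref{L:pseudo} now gives $\chi(t)=\int_KA(t,X,k)\,m_t(dk)$ for a.e.~$t$. Together with \eqref{E:cov} and \eqref{E:chi}, this shows that $(X^1,X^2,m)$ is a coupled pair.

Lemma~\ref{L:pseudo} also gives $\int\langle A_n,v_n\rangle\to\int\langle\chi,X\rangle$. Hence $Y_{n,1}(T_n)\to\abs{X(T)}^2$, and \eqref{E:liminf} shows that $\bar\omega^i_n\to(T,X^i)$ in $\hS$. We have $U^i(T_n,Y^i_n(T_n))\ge w^i(\bar\omega^i_n)$, and $w^i$ is lower semicontinuous. Using \eqref{E:young} and the terminal conditions, we get
\[
J\ge h^2(X^2)-h^1(X^1)+\int_{t_0}^T\!\int_K\bigl(\ell^2(t,X^2,k)-\ell^1(t,X^1,k)\bigr)\,m_t(dk)\,dt
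\]
$\mathbb P_\infty$-a.s. Finally, $\E J\le\varliminf_n\E J_n$ because the $J_n$ are uniformly bounded below. Thus \eqref{E:J} implies \eqref{E:couple}.
\end{proof}

\begin{theorem}[Comparison]\label{T:comp}
Assume \Hyp{\mathrm{PU}}. Let $u^1$ be a subsolution, or just a weak subsolution, and let $u^2$ be a supersolution of \eqref{TVP}. Then $u^1\le u^2$ on $\cS$.
\end{theorem}

\begin{proof}
At time $T$ this is part of the definition. For $t_0<T$, apply Theorem~\ref{T:couple} with equal costs and $x_0^1=x_0^2$. Then $X^1=X^2$, and the right-hand side of \eqref{E:couple} vanishes.
\end{proof}

\begin{remark}\label{R:exist}
By Lemma~\ref{L:class}, the zero function is a subsolution and a supersolution for zero costs. Hence Theorem~\ref{T:couple} also shows that relaxed solutions exist from every initial point.
\end{remark}

\section{Existence and uniqueness}
The space $\hS$ is locally compact and the test functions are continuous on it. This allows us to follow Ishii's version of Perron's method \cite{I87}.

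\begin{theorem}[Existence and uniqueness]\label{T:exist}
Assume \Hyp{\mathrm{PU}}. Then \eqref{TVP} has exactly one viscosity solution. It is continuous with respect to $\mathbf d$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of bounded $w:\cS\to\R$ for which $w^\ast$ is a subsolution, and put $u:=\sup\mathcal U$. By Theorem~\ref{T:comp}, $g^-\le u\le g^+$ for all barriers from Lemma~\ref{L:barrier}. Hence $u$ is bounded and $u^\ast(T,x)=u_\ast(T,x)=h(x)$ for all $x$.

Suppose that the subsolution inequality for $u^\ast$ fails for $\varphi$ at $\bar\omega$. We may assume that $u^\ast(\bar\omega)=\varphi(\bar\omega)$. Take $B$, $\rho$, and $\tilde\varphi$ from Lemma~\ref{L:loc}, with $f_0<T$ and $u^\ast\le\varphi$ on $B$. There is a $w\in\mathcal U$ with $\max_B(w^\ast-\tilde\varphi)>-\rho^4$. On the sphere $\{\abs{F_n-F_n(\bar\omega)}=\rho\}$ we have $w^\ast-\tilde\varphi\le-\rho^4$. So the maximum is attained in the interior of $B$, where $\partial_1\tilde\varphi>0$ and $(\cG\tilde\varphi)^\ast<0$. This contradicts $w\in\mathcal U$. Therefore $u\in\mathcal U$.

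Suppose next that the supersolution inequality for $u_\ast$ fails for $\varphi$ at $\bar\omega$, with $u_\ast(\bar\omega)=\varphi(\bar\omega)$. Lemma~\ref{L:loc} provides $B$ and $\tilde\varphi=\varphi-\abs{F_n-F_n(\bar\omega)}^4$ such that $f_0<T$, $u_\ast\ge\varphi$, and $\partial_1\tilde\varphi<0$ on $B$, and $\cG\tilde\varphi>0$ on $B\cap\cS_V$. Put
\[
w:=\max\{u,\tilde\varphi+\rho^4/16\}\ \text{ on }B\cap\cS,\qquad w:=u\ \text{ elsewhere}.
\]
Then $w=u$ wherever $\abs{F_n-F_n(\bar\omega)}\ge\rho/2$. Hence $w\in\mathcal U$, by Lemma~\ref{L:class}(ii) and because $u\in\mathcal U$. But $w>u$ at some points near $\bar\omega$, a contradiction.

Thus $u$ is a viscosity solution. If $u$ and $\tilde u$ are viscosity solutions, then Theorem~\ref{T:comp} gives $u^\ast\le\tilde u_\ast$ on $\cS$. This proves uniqueness and, by Remark~\ref{R:top}(ii), continuity.
\end{proof}

\section{Stability}
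Consider data $(A_l,\sigma_l,\ell_l,h_l)$, $l\in\mathbb N$, that satisfy the standing hypotheses with a common bound $N_0$. Suppose that
\[
\frac{\norm{A_l-A}_\ast}{1+\norm v^{p-1}}+\abs{\sigma_l-\sigma}+\abs{\ell_l-\ell}+\abs{h_l-h}\to0
\]
uniformly on $\{\abs z+\abs v\le R\}$ for every $R$.

\begin{theorem}[Stability]\label{T:stab}
Assume that $(A,\sigma)$ and all $(A_l,\sigma_l)$ satisfy \Hyp{\mathrm{PU}}. Then the corresponding viscosity solutions satisfy $u_l\to u$ uniformly on compact subsets of $\cS$.
\end{theorem}

\begin{proof}
We have $\abs{u_l}\le\beta$. Let $\overline u$ and $\underline u$ be the upper and lower half-relaxed limits of $(u_l)$ on $\hS$. Because of the margins left in the proof of Lemma~\ref{L:barrier}, each pair $g^\pm$ is also a pair of barriers for the $l$-th problem when $l$ is large. Hence $\overline u(T,x)=\underline u(T,x)=h(x)$.

Suppose that the subsolution inequality for $\overline u$ fails, and choose $B$, $\rho$, and $\tilde\varphi$ as in the proof of Theorem~\ref{T:exist}. On $B\cap\cS_V$ we have $\abs{\cG_l\tilde\varphi-\cG\tilde\varphi}\le o(1)(1+\norm{x(t)}^p)$, so $\cG_l\tilde\varphi\le-\delta/2$ there for large $l$. By compactness, $u_l^\ast-\tilde\varphi\le-\rho^4/2$ on the sphere for large $l$. For infinitely many $l$, the maximum of $u_l^\ast-\tilde\varphi$ over $B$ exceeds $-\rho^4/2$. This contradicts the subsolution property of $u_l^\ast$.

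Likewise, $\underline u$ is a supersolution. Theorem~\ref{T:comp} gives $\overline u\le u\le\underline u$ on $\cS$, which implies the assertion.
\end{proof}

\section{Applications to differential games}
The cost of a relaxed solution from $(t_0,x_0)$ is $J(X,m):=\E\,\mathcal C_{t_0}$, where
\[
\mathcal C_\tau:=\int_\tau^T\!\int_K\ell(t,X,k)\,m_t(dk)\,dt+h(X).
\]
The first player minimizes and the second maximizes. We use elementary feedback strategies as in \cite{Si}.

Let $\tau$ be a stopping time of the canonical filtration of $C([0,T],H)$. A \emph{strategy} $\mathbf a$ of the first player from $\tau$ consists of finitely many such stopping times $\tau=\tau_0\le\dots\le\tau_r=T$ and of $P$-valued maps $a_0,\dots,a_{r-1}$, where $a_j$ is measurable at time $\tau_j$. A relaxed solution \emph{follows} $\mathbf a$ if the first marginal of $m_t$ is $\delta_{a_j(X)}$ for a.e.~$t\in[\tau_j(X),\tau_{j+1}(X))$ and every $j$. Strategies $\mathbf b$ of the second player are defined in the same way.

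The optimal guaranteed results are
\[
v^+(t_0,x_0):=\inf_{\mathbf a}\sup_{(X,m)\text{ follows }\mathbf a}J(X,m),\qquad
v^-(t_0,x_0):=\sup_{\mathbf b}\inf_{(X,m)\text{ follows }\mathbf b}J(X,m),
\]
where the strategies start at $t_0$ and the solutions start from $(t_0,x_0)$. By Lemma~\ref{L:play},
\begin{equation}\label{E:order}
-\beta\le v^-\le v^+\le\beta.
\end{equation}

\begin{proposition}\label{P:perron}
There is a weak subsolution $w^+$ of \eqref{TVP} with $w^+\ge v^+$ on $\cS$. This does not require \Hyp{\mathrm{PU}}.
\end{proposition}

\begin{proof}
Let $\cW$ be the set of bounded continuous $w:\hS\to\R$ with the following property. For every $\tau$ there is a strategy $\mathbf a$ from $\tau$ such that, for every relaxed solution,
\[
\E[\mathcal C_\tau\mid\mathcal F_\tau]\le w(\tau,X)
\]
holds a.s.\ on each $\mathcal F_\tau$-event on which the solution has started by time $\tau$ and follows $\mathbf a$. Here $\tau=\tau(X)$, and $\mathcal F$ is the filtration of the solution.

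Clearly $\beta\in\cW$, and $w\ge v^+$ on $\cS$ for $w\in\cW$. The set $\cW$ is stable under minima, since at time $\tau$ the player can adopt the strategy of the smaller function.

We need the following gluing property. Let $w\in\cW$, let $O\subset\hS$ be open and relatively compact, let $a\in P$, and let $\psi$ be a test function such that
\begin{gather*}
\max_{b\in Q}\bigl[\cL^{(a,b)}\psi+\ell(\cdot,a,b)\bigr]\le0\ \text{ on }O\cap\cS_V,\\
\psi\ge w\ \text{ on }\partial O,\qquad\psi(T,x)\ge h(x)\ \text{ if }(T,x)\in O.
\end{gather*}
Then the function $w'$ that equals $\min\{w,\psi\}$ on $O$ and $w$ elsewhere belongs to $\cW$.

To see this, let $E$ be the event that $(\tau,X)\in O$ and $\psi(\tau,X)<w(\tau,X)$. On $E$, let $\vartheta$ be the first exit time from $O$ after $\tau$, or $T$ if there is none. Off $E$, let $\vartheta=\tau$. The player uses $a$ on $[\tau,\vartheta)$ and then the strategy of $w$ from $\vartheta$. Off $E$ there is nothing to prove. On $E$, the boundary conditions give $\E[\mathcal C_\vartheta\mid\mathcal F_\vartheta]\le\psi(\vartheta,X)$. By \eqref{E:Ito}, the sum of $\psi(t,X)$ and the accumulated running cost is a bounded supermartingale between $\tau$ and $\vartheta$ on $E$. Hence $\E[\mathcal C_\tau\mid\mathcal F_\tau]\le\psi(\tau,X)$ there, as required.

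Put $w^+:=\inf\cW$. This function is upper semicontinuous, and it is bounded by \eqref{E:order}. Gluing $h(x_0)+\chi$ to $\beta$ on $\{h(x_0)+\chi<\beta\}$ shows that the barriers $g^+$ belong to $\cW$. Thus $w^+(T,\cdot)\le h$.

Fix $a\in P$, and suppose that the subsolution inequality for the problem with $P=\{a\}$ fails for $\varphi$ at $\bar\omega$, where $w^+(\bar\omega)=\varphi(\bar\omega)$. Take $B$, $\rho$, and $\tilde\varphi$ from Lemma~\ref{L:loc} for that problem, with $f_0<T$ and $w^+\le\varphi$ on $B$. On the compact sphere we have $w^+\le\tilde\varphi-\rho^4$. As $\cW$ is stable under minima, some $w\in\cW$ satisfies $w<\psi:=\tilde\varphi-\rho^4/2$ on the sphere. Glue $\psi$ to $w$ on $\{\abs{F_n-F_n(\bar\omega)}<\rho\}$. The result is an element of $\cW$ that is smaller than $w^+$ at $\bar\omega$, a contradiction.
\end{proof}

We say that the \emph{Isaacs condition} holds if the minimum and the maximum in $\cG\varphi$ can be interchanged, for all test functions and at all regular points.

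\begin{theorem}[Value of the game]\label{T:game}
Assume \Hyp{\mathrm{PU}} and the Isaacs condition. Then $v^+=v^-=u$, where $u$ is the viscosity solution of \eqref{TVP}.
\end{theorem}

\begin{proof}
Proposition~\ref{P:perron} and Theorem~\ref{T:comp} give $v^+\le w^+\le u$. By the Isaacs condition, $-u$ is the viscosity solution for the game with the players interchanged and with costs $(-\ell,-h)$. The same argument therefore gives $-v^-\le-u$. Now use \eqref{E:order}.
\end{proof}

\section{Applications to optimal control}
\begin{theorem}[Bellman equations]
Assume \Hyp{\mathrm{PU}} and let $Q$ be a singleton. Then the viscosity solution $u(t_0,x_0)$ is the minimum of $J$ over all relaxed solutions from $(t_0,x_0)$. It also equals the optimal result $v^+(t_0,x_0)$ over feedback strategies.
\end{theorem}

\begin{proof}
The Isaacs condition is trivial, and $v^-$ is the infimum of $J$ over all relaxed solutions. So Theorem~\ref{T:game} gives everything except attainment. For attainment, apply Theorem~\ref{T:couple} to $u^1=0$ with zero costs and to $u^2=u_\ast$. It gives $J(X^2,m)\le u(t_0,x_0)$.
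\end{proof}

One particular control problem detects pathwise uniqueness. By the \emph{doubled problem} we mean \eqref{TVP} for the two-point system, with a single minimizing player whose control set is $K$, and with costs
\[
\ell=0,\qquad h(x^1,x^2)=-\min\{1,\abs{x^1-x^2}_Z\}.
\]
Its coordinates are formed from the bases $(e_j,0),(0,e_j)$ and $(\zeta_j,0),(0,\zeta_j)$.

\begin{theorem}[Equivalence]\label{T:converse}
Hypothesis \Hyp{\mathrm{PU}} holds if and only if the doubled problem satisfies the comparison principle, i.e., every subsolution is at most every supersolution at all points $(t,x^1,x^2)$.
\end{theorem}

\begin{proof}
If \Hyp{\mathrm{PU}} holds, then it holds for the two-point system, as one sees component by component. So Theorem~\ref{T:comp} applies.

Conversely, assume comparison. Apply Proposition~\ref{P:perron} to the two-point system with a single maximizing player and costs $(0,-h)$. This gives a function $w^+$ such that $-w^+$ is a supersolution of the doubled problem and
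\begin{equation}\label{E:dist}
\E\min\{1,\abs{X^1-X^2}_Z\}\le w^+(t_0,x_0,x_0)
\end{equation}
for every coupled pair from $(t_0,x_0,x_0)$.

The map $(t,x)\mapsto(t,x,x)$ multiplies $f_1$ and $f_2$ by two and repeats the linear coordinates. It therefore extends to a homeomorphism from $\hS$ onto a closed set $\Delta$. Let $u^1:=0$ on $\Delta$ and $u^1:=-1$ elsewhere. This function is upper semicontinuous and satisfies $u^1(T,\cdot)\le h$.

We check that $u^1$ is a subsolution. Off $\Delta$ it is locally constant, and Lemma~\ref{L:class} applies. Suppose that $u^1-\varphi$ has a local maximum at a point of $\Delta$ with time less than $T$ and with $\partial_1\varphi>0$. Then the test function $\chi(t,x):=\varphi(t,x,x)$ has a local minimum at the corresponding point of $\hS$, and $\partial_1\chi=2\partial_1\varphi>0$ there. The generator of the two-point system, applied to $\varphi$ at $(t,x,x)$, equals $\cL^k\chi(t,x)$. So Lemma~\ref{L:class}(i) gives the subsolution inequality.

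By comparison, $w^+(t_0,x_0,x_0)\le0$. Now \eqref{E:dist} yields \Hyp{\mathrm{PU}}.
\end{proof}

\appendix
\section{Properties of solution sets of evolution equations}
The first lemma adapts to relaxed controls a known argument for pseudo-monotone evolution equations; see \cite{Hi,RSZ}. All time integrals are over $(t_0,T)$.

\begin{lemma}\label{L:pseudo}
Let $s_n,z_n,v_n,k_n$ be measurable functions of time, with $\abs{z_n}+\abs{v_n}$ uniformly bounded. Put $A_n:=A(s_n,z_n,v_n,k_n)$. Suppose that
\begin{itemize}
\item $(s_n,z_n,v_n)(t)\to(t,z(t),v(t))$ in $\R\times Z\times H$ for a.e.~$t$;
\item $v_n\rightharpoonup v$ in $L^p(t_0,T;V)$ and $A_n\rightharpoonup\chi$ in $L^q(t_0,T;V^\ast)$;
\item $\delta_{k_n(t)}(dk)\,dt\to m_t(dk)\,dt$ weakly;
\item $\varlimsup_n\int\langle A_n,v_n\rangle\le\int\langle\chi,v\rangle$.
\end{itemize}
Then $\int\langle A_n,v_n\rangle\to\int\langle\chi,v\rangle$ and $\chi(t)=\int_KA(t,z(t),v(t),k)\,m_t(dk)$ for a.e.~$t$.
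\end{lemma}

\begin{proof}
Put $g_n:=\langle A_n,v_n-v\rangle$. By \Hyp{A}(ii), \Hyp{A}(iii), and Young's inequality,
\begin{equation}\label{E:g}
g_n\ge\tfrac12c_0\norm{v_n}^p-C(1+\norm v^p).
\end{equation}
We claim that $\varliminf_ng_n(t)\ge0$ for a.e.~$t$. Suppose that $g_n(t)$ has a negative limit along a subsequence. By \eqref{E:g}, $v_n(t)$ is bounded in $V$ along it, so $v_n(t)\rightharpoonup v(t)$ in $V$. Along a further subsequence $k_n(t)$ converges. Then \Hyp{A}(i) gives $g_n(t)\to0$, a contradiction.

By \eqref{E:g} and dominated convergence, the negative parts of $g_n$ tend to $0$ in $L^1$. Since $\varlimsup_n\int g_n\le0$, we get $g_n\to0$ in $L^1$. This proves the first assertion.

Pass to a subsequence with $g_n\to0$ a.e. Then $v_n(t)\rightharpoonup v(t)$ in $V$ for a.e.~$t$. Let $w\in V$. Applying \Hyp{A}(i) along subsequences on which $k_n(t)$ converges, we find that
\[
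\langle A_n(t)-A(t,z(t),v(t),k_n(t)),w\rangle\to0\quad\text{for a.e.~}t.
\]
These functions are bounded in $L^q$, so they tend to $0$ in $L^1$. Finally, the function $(t,k)\mapsto\langle A(t,z(t),v(t),k),w\rangle$ belongs to $L^1(t_0,T;C(K))$. Hence the convergence of the controls identifies $\langle\chi,w\rangle$.
\end{proof}

\begin{lemma}\label{L:play}
Let $(t_0,x_0)\in\cS$, and let $\mathbf a$ and $\mathbf b$ be strategies from $t_0$. Then some relaxed solution from $(t_0,x_0)$ follows both.
\end{lemma}

\begin{proof}
By Remark~\ref{R:exist} with $K$ replaced by $\{k\}$, there is a solution with the constant control $k$ from every $(t,x)$. The laws of such solutions on $C([0,T],H)$ are characterized by the initial condition, the condition $X\in L^p(t,T;V)$, and the local martingale property of the processes $(M,e_j)$ and of their compensated products. These are countably many Borel conditions on $(t,x,k)$ and the law. By the Jankov-von Neumann theorem \cite[Proposition~7.49]{BeSh}, the law can be chosen as a universally measurable function of $(t,x,k)$.

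Arrange the finitely many switching times of $\mathbf a$ and $\mathbf b$ in increasing order. Between consecutive ones, the pair of actions is constant and is known at the left endpoint. Concatenate the selected laws at these stopping times. Concatenation preserves the martingale conditions \cite[Theorem~6.1.2]{SV}, so it gives the required solution.
\end{proof}

\section{Verification of the hypotheses}
\subsection{Locally monotone equations}
The following condition is a version, with controls and delays, of the local monotonicity condition in \cite{RSZ}.

\begin{proposition}\label{P:mon}
Suppose that, whenever $\abs z,\abs{z'},\abs v,\abs{v'}\le R$,
\begin{multline*}
-2\langle A(t,z,v,k)-A(t,z',v',k),v-v'\rangle+\abs{\sigma(t,z,v,k)-\sigma(t,z',v',k)}^2\\
\le C_R(1+\norm v^p+\norm{v'}^p)\bigl(\abs{v-v'}^2+\abs{z-z'}^2\bigr).
\end{multline*}
Then \Hyp{\mathrm{PU}} holds.
\end{proposition}

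\begin{proof}
Take a coupled pair with a common initial path. Put $\Delta:=X^1-X^2$ and $\lambda:=1+C_R(1+\norm{X^1}^p+\norm{X^2}^p)$. Stop when one of the histories or current values reaches norm $R$. By Proposition~\ref{P:Ito},
\[
\exp\Bigl(-\int_{t_0}^t\lambda\,ds\Bigr)\Bigl(\abs{\Delta(t)}^2+\int_0^t\abs\Delta^2\,ds\Bigr)
\]
is then a nonnegative local supermartingale that starts at $0$. Hence it vanishes. Let $R\to\infty$.
\end{proof}

Given \Hyp{A}(iii), condition \Hyp{A}(i) holds for sums $A=A^0+A^1$ of the following kind. The operator $A^0$ is monotone and hemicontinuous in $v$, and norm continuous in $(t,z,k)$ for fixed $v$. The operator $A^1$ maps the sequences in \Hyp{A}(i) to norm convergent ones. Indeed, for $w\in V$,
\[
\varliminf_n\langle A^0_n,v_n-w\rangle\ge\langle A^0(t,z,w,k),v-w\rangle.
\]
The choice $w=v$ gives $\langle A_n,v_n-v\rangle\to0$, and Minty's argument identifies the weak limit of $A_n^0$.

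\begin{example}
Let $\sigma$ be Lipschitz in $(z,v)$, and let $G$ be a bounded smooth domain.

(i) Let $p\ge2$, $V=W_0^{1,p}(G)$, and $H=L^2(G)$. Consider
\[
A(t,z,v,k)=-\operatorname{div}\bigl(\gamma(t,z,k)\abs{\nabla v}^{p-2}\nabla v\bigr),
\]
where $\gamma$ is continuous with values in $L^\infty(G)$, is Lipschitz in $z$, and lies between two positive constants. The error caused by changing $z$ is at most $C\abs{z-z'}\int_G\abs{\nabla v'}^{p-1}\abs{\nabla(v-v')}$. By Young's inequality, it is absorbed by the monotone part up to $C\abs{z-z'}^2\norm{v'}^p$. So Proposition~\ref{P:mon} applies, with controls and delays in the differential operator.

(ii) The Navier-Stokes equations on $G\subset\R^2$ are covered, with a continuous controlled viscosity $\nu(k)>0$ and a continuous controlled force with values in $V^\ast$. The convection term is of the type $A^1$. It has norm at most $C\abs v\norm v$ in $V^\ast$, and it contributes at most $C\norm{v'}\abs{v-v'}\norm{v-v'}$ in Proposition~\ref{P:mon}.
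\end{example}

\subsection{Quasi-linear equations with H\"older coefficients}
Consider \eqref{E:quasi} on a bounded smooth domain $G$, with $V=H^1_0(G)$, $H=L^2(G)$, $U=\ell^2(\mathbb N)$, and $p=2$. Let $D$, $B$, $c$, and $g=(g_j)$ be bounded and continuous functions of $(\xi,r,k)$, where $g$ has values in $U$. Suppose that $D$ is uniformly elliptic and that, uniformly in $(\xi,k)$,
\begin{gather*}
\abs{D(r)-D(r')}^2+\abs{B(r)-B(r')}^2+\abs{g(r)-g(r')}^2\le L\abs{r-r'},\\
(c(r)-c(r'))(r-r')\le L\abs{r-r'}^2.
\end{gather*}
We use the method of Yamada and Watanabe \cite{YW} in $L^1$; compare \cite{HZ}.

\begin{proposition}
Equation \eqref{E:quasi} satisfies \Hyp{A}, \Hyp{\sigma}, and \Hyp{\mathrm{PU}}.
\end{proposition}

\begin{proof}
Only \Hyp{A}(i) and \Hyp{\mathrm{PU}} need an argument. Let $v_n\rightharpoonup v$ in $V$ and $k_n\to k$. The coefficients converge boundedly in measure, so $A_n\rightharpoonup A(v,k)$. Moreover,
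\[
\langle A_n,v_n-v\rangle=\int_GD(v_n,k_n)\nabla(v_n-v)\cdot\nabla(v_n-v)+o(1)\ge o(1).
\]
This proves \Hyp{A}(i).

Take a coupled pair with a common initial path, and put $\Delta:=X^1-X^2$. For $\eps>0$, choose an even convex $\eta\in C^2(\R)$ with bounded $\eta''$ such that
\[
\eta(0)=0,\qquad\abs{\eta'}\le1,\qquad\eta(r)\ge\abs r-\eps,\qquad\abs r\,\eta''(r)\le\eps.
\]
Represent the martingale part of $\Delta$ as a Wiener integral on an extension of the probability space. It\^o's formula for $\int_G\eta(\Delta)$ (see \cite{Kr13}) shows that the drift of this process is the $m_t$-average of
\begin{multline*}
-\int_G\eta''(\Delta)\nabla\Delta\cdot\bigl[D^1\nabla\Delta+(D^1-D^2)\nabla X^2+B^1-B^2\bigr]\\
+\int_G\eta'(\Delta)(c^1-c^2)+\frac12\int_G\eta''(\Delta)\abs{g^1-g^2}^2.
\end{multline*}
Here a superscript $i$ on a coefficient means evaluation at $X^i$. By ellipticity and Young's inequality, the drift is at most $C\eps(1+\norm{X^2}^2)+L\norm\Delta_{L^1}$. Stop when $\int_{t_0}^t\norm{X^2}^2\,ds$ reaches $R$, take expectations, and let $\eps\to0$. Gronwall's inequality gives $\Delta=0$ up to the stopping time. Let $R\to\infty$.
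\end{proof}

\end{document}
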